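\documentclass[11pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,geometry,booktabs,tabularx}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\title{The Limits of Unraveling in Intermediated Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine when a seller can make all intermediaries unprofitable by opening a direct bidding channel. There are finitely many goods and a Poisson population of bidders with private combinatorial valuations. Intermediaries may use any mechanism, including exclusive contracts, deposits, side payments and false identities.

Consider the prior-free mechanisms that yield the efficient allocation and expected Vickrey payoffs when there are no intermediaries. The smallest worst-case profit that such a mechanism can concede to intermediaries is exactly the amount by which expected welfare fails to be concave in the arrival rates. This amount is zero for unit-demand valuations and positive on every larger domain. For $m$ units of block space it is at least $m-1$, out of a maximal surplus of $m$.

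A seller who knows the arrival rates can eliminate intermediary profit on every domain, with an efficient, Sybil-proof and ex-post individually rational mechanism. For a single good, the first-price auction does so without this knowledge. In Ethereum terms, a protocol can remove the rents from intermediating whole blocks, but not those from intermediating the space inside them.
\end{abstract}

\section{Introduction}
Many goods reach their buyers through intermediaries who run auctions of their own. Ad exchanges resell impressions, and in Ethereum relays auction blocks while builders resell the space inside them. A seller who does not want to share his revenue has an obvious remedy, which is to let buyers bid directly. Ethereum's enshrined proposer-builder separation (ePBS, \citealp{eip}) provides such a channel.

\citet{MPS} give evidence that the remedy works. With one good and a fixed number of symmetric bidders, they show that a second-price relay unravels against a sealed first-price channel, and that an open-bid relay unravels at least partially. They leave open which mechanism a new relay should choose. A protocol designer must face this question in a general form. He knows neither the mechanisms that intermediaries will invent nor the demand in future blocks. For which allocation problems is there a direct channel that leaves \emph{no} intermediary a profit?

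We answer this question for permissionless markets, in which nobody has a list of the bidders. Bidders arrive as a Poisson process whose intensity $\mu$ is a measure on valuations. Relays may write arbitrary binding contracts with the bidders who contact them. A bidder can, however, stay silent and bid directly.

First, with one good, every relay mechanism unravels against the first-price auction. In every equilibrium the allocation is efficient, relays earn nothing, and the seller's revenue has the same distribution as without relays (Theorem~\ref{thm:fp}). The Poisson assumption is exactly what this needs. For any other law of the number of bidders, apart from extra mass at zero, a relay running a second-price auction can attract everybody and make a profit. Relay profit is small when the law is close to Poisson (Proposition~\ref{prop:pop}).

Second, the first-price auction has a counterpart for every combinatorial allocation problem, provided the seller knows $\mu$. It processes reports in random order and leaves each its expected marginal contribution given the earlier ones. It is efficient, Sybil-proof and ex-post individually rational, and no relay can profit against it (Theorem~\ref{thm:seq}).

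Our main result concerns a seller who does not know $\mu$. Let $\cW(\mu)$ be expected optimal welfare, and let the \emph{concavity gap} $\Gamma$ be the largest amount by which $\cW$ rises above one of its tangent planes. Among prior-free mechanisms that yield the competitive outcome without relays, the best possible bound on relay profit is exactly $\Gamma$ (Theorem~\ref{thm:main}). Intermediation can therefore be made unprofitable if and only if $\cW$ is concave. This holds for unit-demand valuations and for additive valuations. It fails as soon as any other valuation is added to the unit-demand domain, so gross substitutes are not enough. For block space, a relay can take almost the entire surplus (Proposition~\ref{prop:domains}).

The next two subsections cover related work and the application. Section~\ref{sec:model} sets up the model. Section~\ref{sec:results} proves the results listed in Table~\ref{tab}, and Section~\ref{sec:conclusion} concludes.

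\begin{table}[t]
\centering\small
\caption{Summary of results.}\label{tab}
\begin{tabularx}{\textwidth}{@{}lp{4.9cm}X@{}}
\toprule
Section & Setting & Result\\
\midrule
\S\ref{sec:one} & One good, first-price channel & Every relay unravels (Theorem~\ref{thm:fp}).\\
\S\ref{sec:one} & Other population laws & A second-price relay is profitable (Proposition~\ref{prop:pop}).\\
\S\ref{sec:known} & Any domain, known market & Relay profit can be held to zero (Theorem~\ref{thm:seq}).\\
\S\ref{sec:unknown} & Any domain, unknown market & Minimax relay profit equals $\Gamma$ (Theorem~\ref{thm:main}).\\
\S\ref{sec:domains} & Unit demand; block space & $\Gamma=0$; $\Gamma\ge m-1$ (Proposition~\ref{prop:domains}).\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Intermediaries, Collusion \& Related Literature}
The closest paper is \citet{MPS}. Like \citet{PST}, who explain why competing ad exchanges adopt first-price rules, it compares given auction formats for one good. \citet{Liu} let the intermediary design its mechanism, but their bidders cannot reach the seller directly.

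An unrestricted relay is a \emph{bidding ring}. \citet{MM} show that a ring of all bidders with enforcement power defeats the first-price auction. \citet{MarshallMarx} and \citet{LMS} study the limits of rings that cannot control bids. \citet{LB} construct profitable rings with an uncertain number of bidders, in a model where the ring knows whom it has invited. In \emph{collusion-proof design}, \citet{CK06} treat general environments in which collusion starts after the participation decision. \citet{Pavlov} and \citet{CK09} allow collusion on participation, with one good and a known prior. We allow it with many goods and an unknown prior.

Efficient combinatorial auctions cannot be \emph{Sybil-proof} in dominant strategies \citep{YSM}, and \citet{GLT} analyze Sybil attacks on the Vickrey--Clarke--Groves (VCG) mechanism under Bayesian beliefs. Sybil-proofness in Theorem~\ref{thm:seq} is also Bayesian.

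Several of our tools are borrowed. Sequential expected-externality payments go back to \citet{CR}, and \citet{Safronov} and \citet{Csoka} use them against collusion among a fixed set of agents. Theorem~\ref{thm:seq} is a Poisson version of this idea, and its key identity is a form of the Clark--Ocone formula \citep{LP11}. Our observation is that the compensator in that formula is the total outside option of the bidders. Lemma~\ref{lem:exit} is a smoothness argument in the sense of \citet{ST}. The lower bound in Theorem~\ref{thm:main} uses the logic of efficient entry at given outside options \citep{McAfee,JL}. The upper bound elicits common knowledge by penalizing disagreement, as is usual in implementation theory \citep{Maskin}. The concavity proof for unit demand adapts an argument of \citet{DRY}, using an exchange inequality known for gross substitutes \citep{RGP}.

\subsection{From Blocks to Block Space}
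Ethereum has two layers of intermediation. Relays stand between builders and the proposer, and the good they handle is the whole block. ePBS adds a direct channel at this layer. Builders stand between users and the block, and they handle many goods: each user needs some amount of space, subject to a common capacity limit. One may hope to enshrine this second layer too. At either layer the protocol is fixed long in advance, while market participants observe current conditions. This is why the prior-free case is our main concern.

\section{Modeling Considerations}\label{sec:model}
\subsection{Private Values and Population Uncertainty}
There is a set $J$ of $m$ goods. A \emph{valuation}, or type, is a monotone function $\theta:2^J\to[0,1]$ with $\theta(\emptyset)=0$. Utility is quasi-linear. The \emph{domain} $\Theta$ is a compact set of valuations, with the supremum norm, that is closed under scaling by factors in $[0,1]$. We assume that for each good $j$ some $\theta^j\in\Theta$ has $\theta^j(\{j\})>0$.

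A \emph{market} is a finite measure $\mu$ on $\Theta$ with total mass $|\mu|>0$. As in \citet{Myerson}, the population $\eta_\mu$ is a Poisson process with intensity $\mu$. That is, the number of bidders is Poisson with mean $|\mu|$, and their types are i.i.d.\ from $\mu/|\mu|$. This is the limit of many potential bidders who are each rarely active. Bidders and relays know $\mu$.

We write $+$ for the union of multisets and put $D_\theta f(\eta)=f(\eta+\theta)-f(\eta)$. We use the Mecke equation and the perturbation formula \citep[Chapters 4 and 19]{LP17}:
\begin{align}
\E\sum_{\theta\in\eta_\mu}h(\theta,\eta_\mu-\theta)&=\int\E\,h(\theta,\eta_\mu)\,d\mu(\theta),\label{eq:mecke}\\
\frac{d}{dt}\E f(\eta_{\mu+t\sigma})&=\int\E\,D_\theta f(\eta_{\mu+t\sigma})\,d\sigma(\theta).\label{eq:diff}
\end{align}
Here $h$ is nonnegative or integrable, $f$ is bounded, and $\sigma$ is a finite signed measure with $\mu+t\sigma\ge0$ on the interval considered. By \eqref{eq:mecke}, a bidder regards her rivals as a copy of the whole population.

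Let $W(\eta)\in[0,m]$ be the optimal welfare of a population $\eta$, and set
\[
\cW(\mu)=\E W(\eta_\mu),\qquad U_\mu(\theta)=\E D_\theta W(\eta_\mu),\qquad R_\mu=\cW(\mu)-\int U_\mu\,d\mu .
\]
Thus $U_\mu(\theta)\in[0,1]$ is the interim payoff and $R_\mu\in[0,m]$ the expected revenue under truthful play of VCG. The function $U_\mu$ is $1$-Lipschitz with $U_\mu(0)=0$. By \eqref{eq:diff}, it is the gradient of $\cW$ at $\mu$.

\subsection{The Direct Channel and Sybils}
The seller commits to a \emph{mechanism}. It has a message space, and it maps each finite list of messages, symmetrically and possibly at random, to a bundle and a real payment for each message. The bundles are disjoint. Messages are sealed. Anybody may send any finite number of them, and then receives the union of their bundles and pays the sum of their payments. Sending nothing yields zero. Every equilibrium below is therefore also immune to Sybil deviations. All maps are measurable, and we consider only strategies with integrable payments.

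\subsection{Intermediaries}
An \emph{intermediation game} adds any number of relays, which commit to their rules and have no use for the goods. Before the mechanism runs, bidders and relays may communicate and sign binding contracts, including contracts that restrict the signers' messages. Afterwards they redistribute goods and money as agreed. We impose two conditions.
\begin{description}
\item[Privacy.] A bidder's available actions, and their consequences, do not depend on her type.
\item[Exit.] A bidder can avoid all contact, send messages directly, and keep the outcome. The messages of everybody else are then distributed as if she did not exist.
\end{description}
This covers single-homing and multi-homing, open and sealed relay auctions, rebates, and cartels with threats.

\begin{definition}
An \emph{intermediated equilibrium} in market $\mu$ is a possibly mixed bidder strategy in an intermediation game such that $\mu$-almost every type best-responds and the relays' total expected profit $\Pi$ is nonnegative. A \emph{direct equilibrium} is the special case with no relays and no contact.
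\end{definition}

Given such an equilibrium, let $\zeta$ be the random list of messages that the mechanism receives, $R$ its expected revenue, and $L\ge0$ the expected welfare loss. Let $U(\theta)$ be the supremum of the payoffs that type $\theta\in\Theta$ can obtain. By privacy, $U$ is $1$-Lipschitz. By \eqref{eq:mecke},
\begin{equation}\label{eq:account}
\int U\,d\mu+R+\Pi+L=\cW(\mu).
\end{equation}
The equilibrium is \emph{competitive} if $\Pi=L=0$ and $U=U_\mu$ holds $\mu$-almost everywhere. In that case $R=R_\mu$.

\section{Results}\label{sec:results}
The proofs not given in this section are in Appendix~\ref{app}.

Our upper bounds share one argument. A bidder who exits faces a message list with the same law as $\zeta$, because her rivals have the law of the whole population. The list that determines the seller's revenue thus also determines every bidder's outside option. We look for mechanisms in which lowering the first raises the second by at least as much.

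\begin{lemma}\label{lem:exit}
Fix an intermediated equilibrium in market $\mu$ and a continuous function $g\le U$. Put $\gamma=\cW(\mu)-R-\int g\,d\mu$.
\begin{enumerate}
\item[(a)] We have $\Pi+L\le\gamma$. If $\gamma\le0$, then $\Pi=L=\gamma=0$ and $U=g$ holds $\mu$-almost everywhere.
\item[(b)] If $\gamma\le0$, $g(0)\le0$ and $\mu$ has full support, then the equilibrium is competitive.
\end{enumerate}
\end{lemma}

\subsection{One Good: First-Price Auction vs Arbitrary Relays}\label{sec:one}
Let $m=1$ and identify $\Theta$ with $[0,1]$. Bids are nonnegative.

\begin{theorem}[Unraveling of all relays]\label{thm:fp}
In every market, the first-price auction has a direct equilibrium. All its intermediated equilibria are competitive and give the seller the same distribution of revenue.
\end{theorem}

\begin{proof}
Let $\lambda=|\mu|$. Let $v$ be the quantile function of the highest value, taken to be zero when there is no bidder. For $y\ge0$ we have $v(h)>y$ if and only if $h>e^{-\mu((y,1])}$. Hence $v$ vanishes on $(0,e^{-\lambda}]$ and maps the measure $dh/h$ on $(e^{-\lambda},1)$ to $\mu$. Put $\beta(h)=h^{-1}\int_0^hv(s)\,ds$, with $\beta(0)=0$. Then
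\begin{equation}\label{eq:single}
\cW(\mu)=\int_0^1v(h)\,dh,\qquad U_\mu(\theta)=\int_0^1(\theta-v(h))^+dh=\max_{0\le h\le1}h\,(\theta-\beta(h)).
\end{equation}

\emph{Existence.} Let $h_0=\sup\{h:v(h)=0\}$. The function $\beta$ is continuous, zero on $[0,h_0]$ and strictly increasing on $[h_0,1]$. Let type $\theta$ draw a rank $h$ from the measure $dh/h$ on $(e^{-\lambda},1)$, conditioned on $v(h)=\theta$. She bids $\beta(h)$ if $h>h_0$ and abstains otherwise. Ranks form a Poisson process with intensity $dh/h$, so a bid $\beta(h)>0$ wins with probability $h$. A zero bid wins with probability at most $h_0$. Extra bids and bids above $\beta(1)$ do not help. By \eqref{eq:single}, no type can obtain more than $U_\mu$, and type $v(h)$ obtains it with rank $h$. This is a direct equilibrium.

\emph{Uniqueness.} Fix an intermediated equilibrium. Let $b$ be the quantile function of the highest bid in $\zeta$ (zero if there is none), so that $R=\int_0^1b$. A bidder who exits and bids just above $b(s)$ wins with probability at least $s$. Therefore
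\[
U(\theta)\ge g(\theta):=\sup_{0<s<1}s\,(\theta-b(s)).
\]
Taking $s=h$ for type $v(h)$ gives
\begin{equation}\label{eq:fp}
\int g\,d\mu\ge\int_{e^{-\lambda}}^1h\,(v(h)-b(h))\,\frac{dh}{h}=\cW(\mu)-R+\int_0^{e^{-\lambda}}b(h)\,dh .
\end{equation}
By Lemma~\ref{lem:exit}(a), $\Pi=L=0$ and $U=g$ almost everywhere. Moreover, \eqref{eq:fp} is an equality and $b=0$ on $(0,e^{-\lambda})$.

Write $M(s)=sb(s)$. For almost every $h\in(0,1)$, the choice $s=h$ maximizes $sv(h)-M(s)$. Above $e^{-\lambda}$ this is equality in \eqref{eq:fp}, and below it $v(h)=M(h)=0$. Any two such points $h<h'$ satisfy
\[
v(h)(h'-h)\le M(h')-M(h)\le v(h')(h'-h).
\]
Summing over fine partitions gives $M(h)=\int_0^hv$ almost everywhere. Since $b$ is monotone and $\beta$ is continuous, $b=\beta$ on $(0,1)$. This fixes the distribution of revenue, and $g=U_\mu$ by \eqref{eq:single}.
\end{proof}

To see the role of the population law, suppose for the next result only that there are $N$ bidders, where $p_k=\Pr[N=k]$, $\E N<\infty$ and $\Pr[N\ge2]>0$. Values are i.i.d.\ from an atomless distribution $F$ with support $[0,1]$. A bidder then has $k$ rivals with probability $\tilde p_k=(k+1)p_{k+1}/\E N$. Equilibria are defined as before, with these beliefs.

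\begin{proposition}[Population laws]\label{prop:pop}
Let the direct channel be the first-price auction.
\begin{enumerate}
\item[(a)] Every intermediated equilibrium has $\Pi+L\le2d$, where $d$ is the total variation distance between $p$ and $\tilde p$.
\item[(b)] All intermediated equilibria have $\Pi=0$ if and only if $p$ is a mixture of one Poisson law and the point mass at zero. Otherwise there is an equilibrium with $\Pi>0$ in which all bidders join a relay that runs a second-price auction.
\end{enumerate}
\end{proposition}

If each of $n$ potential bidders is present independently with probability $q$, then $d\le q$. If instead $N=n$ is known, a relay that takes deposits can bid zero when $n$ bidders join and one otherwise. It then keeps the whole second-price revenue. This is consistent with \citet{MPS}, whose relay must pass its revenue on to the seller. It shows that their unraveling theorems depend on the restrictions placed on the relay.

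\subsection{Many Goods: Known Market}\label{sec:known}
We return to Poisson populations and an arbitrary domain. Fix a market $\mu$. For $t\in[0,1]$ and a list $z$ of valuations, let
\[
V_t(z)=\E\,W(z+\eta_{(1-t)\mu}).
\]
The mechanism $\texttt{Seq}(\mu)$ takes valuations as messages and treats a list $z=(\theta_i)_i$ as follows.
\begin{enumerate}
\item Each report gets an independent uniform time $t_i\in[0,1]$. Let $z_t$ be the list of reports with times before $t$.
\item The goods are allocated efficiently for $z$, with ties broken at random. Report $i$ gets a bundle $S_i$.
\item Report $i$ pays $\theta_i(S_i)-u_i$, where $u_i=D_{\theta_i}V_{t_i}(z_{t_i})\ge0$.
\end{enumerate}
Each report is left with its expected marginal contribution, given the earlier reports. For one good and atomless $\mu$, the same principle with reports ordered by decreasing value gives the first-price payments.

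\begin{theorem}[Unraveling in every domain]\label{thm:seq}
In market $\mu$, sending one truthful report is a competitive direct equilibrium of $\texttt{Seq}(\mu)$, and it never yields negative utility. Every intermediated equilibrium has $\Pi=L=0$, and it is competitive if $\mu$ has full support.
\end{theorem}

\begin{proof}
A truthful report has utility $u_i\ge0$. Suppose that the rivals $\eta=\eta_\mu$ are truthful and that type $\theta$ sends a list $\xi$. Condition on the times of her reports and label them $\xi_1,\dots,\xi_k$ in time order. The rivals with times before $t$ form a Poisson process with intensity $t\mu$. Together with the independent process in $V_t$, they form one with intensity $\mu$. So her $l$-th report has
\[
\E u_l=\E W(\eta+\xi_1+\dots+\xi_l)-\E W(\eta+\xi_1+\dots+\xi_{l-1}).
\]
These terms sum to $\E W(\eta+\xi)-\cW(\mu)$, and her expected payoff is
\[
\E\Big[\theta\Big(\bigcup_lS_l\Big)+W(\eta+\xi)-\sum_l\xi_l(S_l)\Big]-\cW(\mu).
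\]
The bracket is the true welfare of the chosen allocation. It is at most $W(\eta+\theta)$, with equality for one truthful report. So that report is optimal and yields $U_\mu(\theta)$.

Now take any list $z$ and any distinct times. The path $t\mapsto V_t(z_t)$ runs from $\cW(\mu)$ to $W(z)$. It jumps by $u_i$ at $t_i$. Between jumps its derivative is $-\int D_\theta V_t(z_t)\,d\mu(\theta)$, by \eqref{eq:diff}. The seller's revenue is therefore
\begin{equation}\label{eq:co}
W(z)-\sum_iu_i=\cW(\mu)-\int\!\!\int_0^1D_\theta V_t(z_t)\,dt\,d\mu(\theta).
\end{equation}
In an intermediated equilibrium, a bidder who exits and reports truthfully obtains
\[
g(\theta)=\E\int_0^1D_\theta V_t(\zeta_t)\,dt .
\]
This function is continuous and $g(0)=0$. Taking expectations in \eqref{eq:co} gives $R+\int g\,d\mu=\cW(\mu)$. Lemma~\ref{lem:exit} completes the proof.
\end{proof}

Identity \eqref{eq:co} holds for every list of reports. A relay may suppress, invent or distort reports as it likes. Whatever it saves on payments to the seller, it must pay to the bidders to keep them from leaving.

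\subsection{Many Goods: Unknown Market}\label{sec:unknown}
We now require one mechanism to serve all markets.

\begin{definition}
A mechanism is \emph{admissible} if it has a competitive direct equilibrium in every market. Its \emph{rent} is the supremum of $\Pi$ over all markets and all intermediated equilibria. The \emph{concavity gap} of the domain is
\[
\Gamma=\sup_{\nu,\mu}\Delta(\nu,\mu),\qquad\text{where}\quad \Delta(\nu,\mu)=\cW(\mu)-R_\nu-\int U_\nu\,d\mu
\]
and the supremum is over pairs of markets.
\end{definition}

The affine function $\mu\mapsto R_\nu+\int U_\nu\,d\mu$ is the tangent to $\cW$ at $\nu$. Hence $0\le\Gamma\le m$, and $\Gamma=0$ if and only if $\cW$ is concave.

\begin{theorem}[Minimax rent]\label{thm:main}
The minimum rent over all admissible mechanisms is $\Gamma$. More precisely:
\begin{enumerate}
\item[(a)] There is an admissible mechanism whose intermediated equilibria satisfy $\Pi+L\le\Gamma$ in every market. If $\Gamma=0$, they are competitive in every market with full support.
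\item[(b)] For every admissible mechanism and every $\varepsilon\in(0,\Gamma)$, there are a market and an intermediated equilibrium in which one relay attracts all bidders and earns at least $\Gamma-\varepsilon$. This relay neither verifies identities nor observes who bids directly.
\end{enumerate}
\end{theorem}

\subsubsection{Holding the Rent to $\Gamma$}
We ask the bidders to name the market and then run $\texttt{Seq}$. A relay could make all its members name a false market, so we also let a bidder bet that the other messages leave too little to the seller and to outsiders. The bet must undo every false report, yet be unattractive when the reports are true. The concavity gap is the handicap that reconciles these two requirements. We must also stop a bettor from manipulating her own bet through Sybils.

The mechanism $\texttt{Audit}$ has two kinds of messages. A \emph{bid} $(\theta,\nu)$ names a valuation and a market. An \emph{audit} $(\theta,\nu,\alpha)$ also names a stake $\alpha\in\{1,2\}$. The rules are recursive in the length of the message list. Write $r(z)$ for the expected revenue on list $z$, with $r(\emptyset)=0$. If $z$ contains no audit, let $d_\theta(z)=D_\theta W(z)$, computed from the reported valuations. Otherwise let $d_\theta(z)=0$. Define
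\begin{equation}\label{eq:short}
s_\nu(z)=\frac1{|\nu|}\Big(\cW(\nu)-\Gamma-r(z)-\int d_\theta(z)\,d\nu(\theta)\Big),\qquad \varphi(\nu)=\frac{m}{1-e^{-|\nu|}} .
\end{equation}
A nonempty list $z$ is treated as follows.
\begin{enumerate}
\item If there is no audit and all bids name the same market $\nu$, run $\texttt{Seq}(\nu)$.
\item If there is no audit and the bids disagree, nothing is allocated. Each bid pays $(1+\max|\nu|)\max\varphi(\nu)$, with both maxima taken over the markets named.
\item If there is an audit, each bid $(\theta,\nu)$ gets nothing and pays $\varphi(\nu)$. Each audit $a=(\theta,\nu,\alpha)$ receives the transfer $T_a=\alpha\,s_\nu(z-a)$.
\begin{itemize}
\item If there are several audits, nothing is allocated.
\item If $a$ is the only audit, it also gets its VCG bundle against the reported valuations and pays its VCG price. Each bid then pays a surcharge $\max\{T_a,0\}$.
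\end{itemize}
\end{enumerate}
The transfer $T_a$ refers only to a shorter list, so the mechanism is well defined.

\begin{lemma}\label{lem:audit}
In every market $\mu$, it is a competitive direct equilibrium of $\texttt{Audit}$ for each type $\theta$ to send the single bid $(\theta,\mu)$.
\end{lemma}

\begin{proof}
Let $\eta$ be the list of the rivals' bids. By Theorem~\ref{thm:seq}, the proposed strategy is efficient and yields $U_\mu(\theta)\ge0$, and no list of bids naming $\mu$ yields more. Also $\E r(\eta)=R_\mu$. There are three other kinds of deviation.

\emph{Case 1: only bids, not all naming $\mu$.} If her own bids disagree, the deviator only pays fines. Suppose they all name $\nu\ne\mu$. When she has no rival, she gains at most $1+|\nu|$, since the revenue of $\texttt{Seq}(\nu)$ is at least $-|\nu|$ by \eqref{eq:co}. With probability $1-e^{-|\mu|}$ she has a rival, gets nothing and pays at least $(1+|\nu|)\varphi(\mu)$. Her expected payoff is at most zero.

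\emph{Case 2: exactly one audit $a=(\theta',\nu,\alpha)$.} If she also sends a bid, its surcharge cancels any gain from $T_a$, and its fine exceeds the value of any bundle. VCG prices are nonnegative, so her payoff is at most zero. If $a$ is her only message, the VCG part yields at most $U_\mu(\theta)$ in expectation, and
\[
\E T_a=\frac{\alpha}{|\nu|}\Big(\cW(\nu)-\Gamma-R_\mu-\int U_\mu\,d\nu\Big)=\frac{\alpha}{|\nu|}\big(\Delta(\mu,\nu)-\Gamma\big)\le0 .
\]

\emph{Case 3: several audits.} We claim that
\begin{equation}\label{eq:claim}
\E\,r(\eta+\xi)\ge m\quad\text{for every fixed list $\xi$ that contains an audit.}
\end{equation}
We use induction on the number of audits. The rivals' fines have expectation $|\mu|\varphi(\mu)\ge m$. It therefore suffices to show that the remaining payments have a nonnegative expected sum.

Suppose there is one audit. If any bid is present, its surcharge covers $T_a$. If none is, then $T_a=\alpha s_\nu(\emptyset)\le0$, because $d_\theta(\emptyset)=\theta(J)$ and $\cW(\nu)\le\int\theta(J)\,d\nu$. Suppose there are several audits. For each of them, $\xi-a$ still contains an audit. The induction hypothesis and $\cW\le m$ give
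\[
\E T_a=\frac\alpha{|\nu|}\big(\cW(\nu)-\Gamma-\E r(\eta+\xi-a)\big)\le0 .
\]
This proves \eqref{eq:claim}. It also shows that a deviator with several audits, who gets no goods, has expected payoff at most zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Lemma~\ref{lem:audit}, $\texttt{Audit}$ is admissible. Fix an intermediated equilibrium in market $\mu$. A bidder of type $\theta$ who exits and sends the audit $(\theta,\mu,\alpha)$ obtains
\[
g_\alpha(\theta)=\E d_\theta(\zeta)+\alpha\,\E s_\mu(\zeta).
\]
This formula covers both the lists that contain other audits and those that do not, and it is continuous in $\theta$. By \eqref{eq:short},
\[
R+\int g_1\,d\mu=\cW(\mu)-\Gamma .
\]
Lemma~\ref{lem:exit}(a) gives $\Pi+L\le\Gamma$. If $\Gamma=0$, it also gives $g_1=U\ge g_2$ almost everywhere. Then $g_1(0)=\E s_\mu(\zeta)\le0$, and Lemma~\ref{lem:exit}(b) applies.
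\end{proof}

\subsubsection{A Relay That Earns $\Gamma$}
A prior-free mechanism cannot distinguish a market $\nu$ from a relay that simulates it. The relay can thus buy the goods for $R_\nu$ while holding outsiders to $U_\nu$. To profit, it needs a true market in which resale raises more than $R_\nu$ and still gives \emph{each} type at least $U_\nu$. The definition of $\Gamma$ compares only totals. The next lemma turns it into a type-by-type comparison.

Call a population \emph{exhaustive} if each of its efficient allocations assigns all goods.

\begin{lemma}\label{lem:pair}
Let $0<\varepsilon<\Gamma$. There are $\delta\in(0,1)$, a market $\nu$ with full support and a market $\mu$ such that
\begin{enumerate}
\item[(i)] $\eta_\nu$ is exhaustive with probability at least $1-\delta$;
\item[(ii)] $U_\mu=U_\nu+\delta$ holds $\mu$-almost everywhere;
\item[(iii)] $R_\mu-R_\nu\ge\Gamma-\varepsilon+m\delta$.
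\end{enumerate}
\end{lemma}

\begin{proof}
Choose markets with $\Delta(\nu_0,\mu_0)>\Gamma-\varepsilon/2$. Form $\nu$ by adding to $\nu_0$ a full-support measure of mass $\delta$ and, for each good $j$, an atom of mass $K$ at the type $\delta\theta^j$.

The first addition changes the population with probability at most $\delta$. The second raises the optimal welfare of any population by at most $m\delta$. Hence, for every $K$,
\[
0\le\cW(\nu)-\cW(\nu_0)\le2m\delta,\qquad |U_\nu-U_{\nu_0}|\le2m\delta .
\]
Since $U_\nu\ge0$, we also have $R_\nu\le\cW(\nu)-\int U_\nu\,d\nu_0\le R_{\nu_0}+2m\delta(1+|\nu_0|)$. For finite measures $\mu'$ define
\[
\Psi(\mu')=\cW(\mu')-\int(U_\nu+\delta)\,d\mu' .
\]
By these bounds we can fix $\delta$ so small that, for every $K$,
\begin{equation}\label{eq:psi}
\Psi(\mu_0)\ge R_\nu+\Gamma-\varepsilon+m\delta>0 .
\end{equation}

A population with at least $m$ bidders of each type $\delta\theta^j$ is exhaustive. Indeed, if good $j$ were unassigned, one bidder of type $\delta\theta^j$ would have nothing and would gain from it. So (i) holds for large $K$, which we now fix.

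We have $\Psi(\mu')\le m-\delta|\mu'|$, so $\Psi$ is negative outside the weakly compact set $\{|\mu'|\le m/\delta\}$. On that set $\Psi$ is weakly continuous, because $U_\nu$ and $W$ are continuous in the valuations and the series
\[
\cW(\mu')=e^{-|\mu'|}\sum_{k\ge1}\frac1{k!}\int W(\theta_1+\dots+\theta_k)\,d(\mu')^{\otimes k}
\]
converges uniformly. Thus $\Psi$ has a global maximizer $\mu$, which is nonzero by \eqref{eq:psi}.

Adding a small atom to $\mu$ cannot raise $\Psi$, so \eqref{eq:diff} gives $U_\mu\le U_\nu+\delta$ everywhere. Rescaling $\mu$ cannot raise it either, so $\int(U_\mu-U_\nu-\delta)\,d\mu=0$. This proves (ii). Consequently $R_\mu=\Psi(\mu)\ge\Psi(\mu_0)$, and (iii) follows from \eqref{eq:psi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $\delta,\nu,\mu$ from Lemma~\ref{lem:pair}, and fix a competitive direct equilibrium of the given mechanism in market $\nu$. Against it, the best payoff of \emph{every} type $\theta$ is $U_\nu(\theta)$, by continuity and full support. The case $\theta=0$ shows that every message list has a nonnegative expected payment.

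Let the true market be $\mu$. The relay commits to the following rules and reveals nothing before the mechanism runs.
\begin{enumerate}
\item Any identity may join by reporting a valuation and posting a deposit of one.
\item The relay draws a fictitious population $\eta_\nu$, independently of everything else, and sends that population's equilibrium messages to the mechanism.
\item If the mechanism assigns a good to a message that is not the relay's, all deposits are forfeited. Otherwise they are returned.
\item If $\eta_\nu$ is exhaustive and the relay has received all goods, it resells them to its members using $\texttt{Seq}(\mu)$. Otherwise it resells nothing.
\end{enumerate}
Let $\pi\ge1-\delta$ be the probability that $\eta_\nu$ is exhaustive. Suppose that each bidder joins once, reports truthfully and sends no direct message. The simulated equilibrium is efficient, so resale occurs with probability $\pi$. For $\mu$-almost every $\theta$, the payoff is
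\[
\pi U_\mu(\theta)\ge U_\mu(\theta)-\delta=U_\nu(\theta).
\]

A deviator who does not join faces the equilibrium of market $\nu$ and obtains at most $U_\nu(\theta)$. Consider a deviator who joins with one or more identities and sends any direct messages. Her expected direct payment is nonnegative. If she wins a good directly, there is no resale, and her lost deposit is at least the value of her bundle. So she can gain only from resale. Resale has probability at most $\pi$, and whether it occurs is independent of her rivals' types and of the randomness in $\texttt{Seq}(\mu)$. By Theorem~\ref{thm:seq}, she obtains at most $\pi U_\mu(\theta)$.

The proposed strategy is therefore an equilibrium, and the relay earns
\[
\pi R_\mu-R_\nu\ge R_\mu-m\delta-R_\nu\ge\Gamma-\varepsilon.\qedhere
\]
\end{proof}

\subsection{Unit Demand vs Block Space}\label{sec:domains}
Theorem~\ref{thm:main} reduces a question about all mechanisms and all relays to a property of one function. We check it on the standard domains. A valuation is \emph{unit-demand} if $\theta(S)=\max_{j\in S}\theta(\{j\})$, and \emph{additive} if $\theta(S)=\sum_{j\in S}\theta(\{j\})$. The \emph{block-space domain} consists of the valuations $\theta(S)=v\,\mathbf 1\{|S|\ge k\}$ with $v\in[0,1]$ and $1\le k\le m$. Such a bidder has a transaction of size $k$ and value $v$.

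\begin{proposition}[Concave domains]\label{prop:domains}
\leavevmode
\begin{enumerate}
\item[(a)] If all valuations in $\Theta$ are unit-demand, or all are additive, then $\Gamma=0$.
\item[(b)] If $\Theta$ contains all unit-demand valuations and at least one other valuation, then $\Gamma>0$.
\item[(c)] If $\Theta$ contains the block-space domain, then $\Gamma\ge m-1$.
\end{enumerate}
\end{proposition}

So relay profit can be eliminated in every assignment market. By (b), it cannot be eliminated once unit-demand and additive bidders may coexist, even with two goods and no complementarities. In (c), the relay poses as a crowd of bidders who each want the whole block, buys it for about one, and resells it to $m$ small users for about one each.

\section{Conclusion}\label{sec:conclusion}
In a Poisson market a relay cannot tell whether a bidder has stayed away, so it cannot underpay the seller without making the same offer to outsiders. For one good, the first-price auction exploits this fully (Theorem~\ref{thm:fp}). With a known market, so does a suitable mechanism for any allocation problem (Theorem~\ref{thm:seq}). With an unknown market, the rent that cannot be removed is the concavity gap (Theorem~\ref{thm:main}).

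For Ethereum, the two layers of intermediation behave differently. A sealed first-price channel for whole blocks leaves no profitable relay design if builders form an open population. It gives no such guarantee if they are a small, known group (Proposition~\ref{prop:pop}). For the space inside a block, every admissible protocol has an equilibrium, in some market, in which an intermediary earns nearly a fraction $1-1/m$ of the maximal surplus. Protection at that layer must come from elsewhere, such as information about demand or competition among builders.

The analysis has limits. It assumes that the direct channel is sealed, which \citet{MPS} show to be a real concern, and it treats a single sale. The lower bound exhibits one equilibrium, does not model entry by a rival relay, and does not cover protocols that give up the competitive outcome. The mechanism $\texttt{Seq}$ needs exact welfare maximization and can run a deficit in some states. The mechanism $\texttt{Audit}$ shows what is possible but is not a practical proposal: it relies on common knowledge of the market and on large off-path transfers, including fines on bystanders. Whether assignment markets have a zero-rent mechanism as simple as the first-price auction remains open.

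\appendix
\section{Proofs}\label{app}
\subsection{Proof of Lemma~\ref{lem:exit}}
By \eqref{eq:account}, $\gamma=\Pi+L+\int(U-g)\,d\mu$. All three terms are nonnegative, which proves (a).

For (b), write $\langle\theta,x\rangle=\sum_Sx(S)\theta(S)$ for a lottery $x$ over bundles. Let $x_\theta$ be the law of the final bundle of type $\theta$. For $\mu$-almost every $\theta$, this type best-responds, and by $L=0$ and \eqref{eq:mecke} the allocation is almost surely efficient when she is present. For such $\theta$ and every $\theta'\in\Theta$,
\begin{equation}\label{eq:sub}
U(\theta')\ge U(\theta)+\langle\theta'-\theta,x_\theta\rangle,\qquad U_\mu(\theta')\ge U_\mu(\theta)+\langle\theta'-\theta,x_\theta\rangle .
\end{equation}
The first inequality holds because $\theta'$ can imitate $\theta$. The second holds because an efficient allocation for $\eta+\theta$ is feasible for $\eta+\theta'$.

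These types are dense, the functions $U$ and $U_\mu$ are continuous, and the set of lotteries is compact. Hence every $\theta\in\Theta$ has some lottery $x_\theta$ satisfying \eqref{eq:sub}. The Lipschitz functions $t\mapsto U(t\theta)$ and $t\mapsto U_\mu(t\theta)$ thus have the same derivative $\langle\theta,x_{t\theta}\rangle$ for almost every $t\in(0,1)$. It follows that $U=U_\mu+U(0)$. Finally, $U=g$ everywhere by continuity and full support, so $0\le U(0)=g(0)\le0$. \qed

\subsection{Proof of Proposition~\ref{prop:pop}}
Let $Y$ be the highest value in a population, or zero if it is empty. Write $\E_p$ and $\E_{\tilde p}$ for expectations under the two laws of the population size. Put $G(v)=\sum_k\tilde p_kF(v)^k$ and $d\mu=\E N\,dF$. On $(0,1]$, the law of $Y$ is $dG$ under $\tilde p$ and $G\,d\mu$ under $p$. Equation~\eqref{eq:account} holds with $\E_pY$ on the right.

(a) Let $\tilde b$ be the quantile function of the highest bid, capped at one, when the population size has law $\tilde p$. As in Theorem~\ref{thm:fp}, exit gives $U(v)\ge G(v)\big(v-\tilde b(G(v))\big)$ for $v\in(0,1)$. Therefore
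\[
\Pi+L+R\le\E_p\big[\tilde b(G(Y))\mathbf 1\{Y>0\}\big]\le\E_{\tilde p}\big[\tilde b(G(Y))\mathbf 1\{Y>0\}\big]+d\le\int_0^1\tilde b+d\le R+2d .
\]
The second and fourth steps each change the law of the population size in the expectation of a $[0,1]$-valued variable.

(b) Let $b(v)=v-\int_0^vG(y)\,dy/G(v)$, with $b(0)=0$. This is the usual first-price equilibrium bid, and it is continuous and strictly increasing. Let $H_k$ be the law of $b(Y)$ with $k$ bidders. Against a bid drawn from $\sum_k\tilde p_kH_k$, type $v$ can obtain at most $\int_0^vG$, which is her payoff in the second-price auction. By revenue equivalence, the mean of $\sum_kp_kH_k$ is the expected second-price revenue.

Suppose that $\tilde p_kp_l>\tilde p_lp_k$ for some $k\ge0$ and $l\ge1$. Choose measures $\sigma_-\le H_k$ on $[0,b(1/2)]$ and $\sigma_+\le H_l$ on $(b(1/2),b(1)]$ with the same positive mass, and put $\sigma=\sigma_+-\sigma_-$. Replace $H_k$ by $H_k+\tilde p_l\sigma$ and $H_l$ by $H_l-\tilde p_k\sigma$. These are still probability measures. The $\tilde p$-mixture is unchanged, while the mean of the $p$-mixture falls by $(\tilde p_kp_l-\tilde p_lp_k)\int x\,d\sigma(x)>0$.

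Consider a relay that takes a deposit of one from each identity. When $i$ identities join, it submits a bid drawn from the modified $H_i$. If it wins, it returns the deposits and resells by a second-price auction. If it loses, it keeps them. Suppose all others join and bid truthfully. A bidder who stays out obtains at most her second-price payoff. A bidder who joins gains nothing from extra identities, and obtains at most zero whenever she wins directly. So joining and bidding truthfully is an equilibrium, and the relay's profit is positive.

If there is no such pair, then $\tilde p_k$ is proportional to $p_k$ for $k\ge1$. Since $\Pr[N\ge2]>0$, this means that $(k+1)p_{k+1}=\lambda p_k$ for all $k\ge1$ and some $\lambda>0$. The case $k=0$ gives $p_1\le\lambda p_0$. So $p$ is a mixture of the Poisson law with mean $\lambda$ and the point mass at zero.

Conversely, let $p$ be such a mixture. Then $\tilde p$ is Poisson with mean $\lambda$. Relays earn at most zero when there are no bidders. An intermediated equilibrium under $p$ thus has nonnegative relay profit in the Poisson component, and is an intermediated equilibrium of that Poisson market. By Theorem~\ref{thm:fp} this profit is zero, so $\Pi=0$. \qed

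\subsection{Proof of Proposition~\ref{prop:domains}}
(a) With unit demand, $W$ is the weight of a maximum-weight matching between bidders and goods. Fix $\eta$ and put $Q_\eta(a,b)=-D_aD_bW(\eta)$. We claim that
\begin{equation}\label{eq:ultra}
Q_\eta(a,b)\ge\min\{Q_\eta(a,c),Q_\eta(b,c)\}\qquad\text{for all }a,b,c\in\Theta .
\end{equation}
Regard $a,b,c$ as three new bidders, even if their valuations coincide. Superimpose optimal matchings for $\eta+a+b$ and for $\eta+c$. The components are alternating paths and cycles. A path between two bidders has even length, so its end edges lie in different matchings. Since $a$ and $b$ meet only the first matching, they lie in different components.

By symmetry, assume that $c$ is not in the component of $b$. Exchange the two matchings on the components that contain $a$ or $c$. This gives matchings for $\eta+b+c$ and for $\eta+a$, so
\[
W(\eta+a+b)+W(\eta+c)\le W(\eta+b+c)+W(\eta+a).
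\]
Equivalently $Q_\eta(a,b)\ge Q_\eta(b,c)$, which proves \eqref{eq:ultra}.

Taking $c=0$ shows that $Q_\eta\ge0$. By \eqref{eq:ultra}, the relation $Q_\eta(a,b)>s$ is symmetric and transitive for each $s>0$. It is thus an equivalence relation on a subset of $\Theta$, and its indicator is a positive semidefinite kernel. The same holds for the continuous kernel $Q_\eta=\int_0^\infty\mathbf 1\{Q_\eta>s\}\,ds$. Applying \eqref{eq:diff} twice along a segment $\mu+t\sigma$ gives
\[
\frac{d^2}{dt^2}\cW(\mu+t\sigma)=-\E\iint Q_{\eta_{\mu+t\sigma}}(a,b)\,d\sigma(a)\,d\sigma(b)\le0 .
\]
So $\cW$ is concave. For additive valuations, $\cW$ is a sum of $m$ single-good welfare functions, each of which is concave by the unit-demand case.

(b) Let $\theta'\in\Theta$ not be unit-demand. Take a minimal nonempty $S$ with $\theta'(S)>\max_{j\in S}\theta'(\{j\})$. Then $|S|\ge2$, and $\theta'(S\setminus\{j\})<\theta'(S)$ for all $j\in S$. Let $\theta$ be the unit-demand valuation with value one for each good in $S$ and zero for the others.

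Consider the market with mass $x>0$ on $\theta$, mass $y>0$ on $\theta'$, and, for each $j\notin S$, mass $K$ on the type who values only $j$, at one. No good has marginal value above one. So as $K\to\infty$, expected welfare tends to $m-|S|+f(x,y)$. Here $f$ is the expectation of $W_S$, the optimal welfare from the goods in $S$ among the bidders of types $\theta$ and $\theta'$. The function $f$ is smooth up to the boundary of the quadrant. By \eqref{eq:diff}, at the origin
\[
f_{xx}=W_S(\theta+\theta)-2W_S(\theta)=0,\qquad f_{xy}=W_S(\theta+\theta')-1-\theta'(S)<0 ,
\]
where $+$ again denotes the union of populations. The inequality holds because $\theta$ can be served only by taking from $\theta'$ a good that she needs. The Hessian of $f$ therefore has a negative determinant near the origin, so $f$ is not concave. A pointwise limit of concave functions is concave, so $\cW$ is not concave either.

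(c) Let $\nu$ put mass $K$ on the transaction of size $m$ and value one. Let $\mu$ put mass $K$ on the transaction of size one and value one. Then $R_\nu\le\cW(\nu)\le1$. A single small transaction adds nothing when a large one is present, so $\int U_\nu\,d\mu\le Ke^{-K}$. Since $\cW(\mu)\to m$ as $K\to\infty$, we get $\Gamma\ge m-1$. \qed

\end{document}
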